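\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{On convergence to a tree of footballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Gromov-Hausdorff limits of spheres of curvature one with $n\geq3$ conic points whose orders tend to a critical vector, in the sense of Mondello and Panov, with no integer entry. The cone angles may be arbitrarily large. The limits are trees of footballs from an explicit finite list, every tree on the list occurs, and the exact rate of convergence is the square root of the distance to criticality. We also give a rate for the conformal factors.

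For cone angles below $2\pi$, Fang and Lai showed that the limit is one football. In that range we prove an optimal estimate which is independent of the number of conic points.
\end{abstract}

\maketitle

\section{Introduction}

The cone angles of a metric of curvature one on $S^2$ must satisfy certain linear inequalities. We ask what happens to the metric as one of these inequalities approaches equality. Fang and Lai~\cite{FL} answered this for angles below $2\pi$, without a rate of convergence. Here we allow angles of any size and determine the rate.

Let us fix the terminology. A \emph{conic sphere} $X$ is a metric $g$ on $S^2$ which has curvature $1$ away from distinct points $p_1,\dots,p_n$, and has a conic singularity of order $\beta_i>-1$, that is, of angle $2\pi(1+\beta_i)$, at $p_i$. Its area is $2\pi(2+\sum\beta_i)$. For $a>0$, the \emph{football} $F_a$ is the metric
\[
dh^2+\sin^2h\,d\varphi^2,\qquad 0\le h\le\pi,\quad \varphi\in\mathbb R/2\pi a\Z .
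\]
We call $F_a(r)=\{r\le h\le\pi-r\}$ a \emph{zone}. By Troyanov~\cite{Tr1}, a conic sphere with $n=2$ and $\beta_1\notin\Z$ is the football $F_{1+\beta_1}$.

Suppose that $n\ge3$ and $-1<\beta_1\le\dots\le\beta_n<0$. By Troyanov~\cite{Tr2} and Luo-Tian~\cite{LT}, a conic sphere exists exactly when $\sum\beta_i>-2$ and $\beta_1>\sum_{i\ge2}\beta_i$. The main result of~\cite{FL} concerns sequences for which the last inequality becomes an equality in the limit. A subsequence then converges to a football, $p_1$ tends to one pole, the remaining conic points tend to the other, and suitably normalized conformal factors converge.

For general orders, let $|\cdot|$ be the $\ell^1$ norm on $\mathbb R^n$, let $\Z^n_o$ be the set of integer vectors with odd sum, and put
\[
\delta=\delta(\beta)=\min_{m\in\Z^n_o}|\beta-m|-1 .
\]
Mondello and Panov~\cite{MP1} proved that every conic sphere has $\delta\ge0$, and that every $\beta\in(-1,\infty)^n$ with $\delta>0$ and $\sum\beta_i>-2$ occurs. We call $\beta$ \emph{critical} if $\delta(\beta)=0$. By Dey~\cite{D}, a critical vector with $n\geq3$ and no integer entry does not occur, so metrics whose orders approach it must degenerate.

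Fix such a vector $\bar\beta\in(-1,\infty)^n$. There is only one $m\in\Z^n_o$ with $|\bar\beta-m|=1$. Indeed, two of them would differ in at most two coordinates and would agree with $\bar\beta$ in the others. Write
\[
\bar\beta_i=m_i+\epsilon_i\bar t_i,\qquad \epsilon_i=\pm1,\quad \bar t_i>0,\quad \sum\bar t_i=1 .
\]

Consider a finite tree $T$ with a weight $\bar a_e>0$ on each edge and a sign $\epsilon_v=\pm1$ on each vertex, adjacent vertices having opposite signs. Assign to each index $i$ a vertex $v_i$ of sign $\epsilon_i$. Let $I_v=\{i: v_i=v\}$, and call $v$ \emph{marked} if $I_v\neq\emptyset$. We say that $T$ is \emph{admissible} if:
\begin{itemize}
\item[(T1)] $\sum_{e\ni v}(1+\bar a_e)=2+\sum_{i\in I_v}\bar\beta_i$ for every vertex $v$;
\item[(T2)] if $I_v$ has one element and $v$ has exactly one marked neighbour, then $v$ is a leaf.
\end{itemize}
By (T1), an unmarked vertex is a leaf whose edge has weight $1$, the degrees are bounded, and the weights are determined by the other data. Hence there are finitely many admissible trees.

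Let $Y_T$ be the length space obtained by replacing each edge $e$ by $F_{\bar a_e}$, with the poles at the ends of $e$. If $T$ has no edge, $Y_T$ is a point. Let $d_*(X,Y_T)$ be the marked Gromov-Hausdorff distance, that is, half the infimal distortion of the correspondences that contain all the pairs $(p_i,v_i)$. It dominates the usual distance $d_{GH}$.

\begin{thm}\label{t1}
Let $n\geq3$ and let $\bar\beta$ be critical with no integer entry. There are $C,\varepsilon_0>0$, depending only on $n$, an upper bound for the $\bar\beta_i$ and a positive lower bound for their distances to $\Z$, with the following property. For every conic sphere $X$ with $|\beta-\bar\beta|\le\varepsilon_0$ there is an admissible tree $T$ such that
\begin{equation}\label{rate}
C^{-1}\sqrt\delta\le d_*(X,Y_T)\le C\big(\sqrt\delta+|\beta-\bar\beta|\big).
\end{equation}
Moreover, $X$ contains disjoint isometric copies $A_e$ of zones $F_{a_e}(r)$, one for each edge, with $\sqrt\delta\le r\le C\sqrt\delta$ and $|a_e-\bar a_e|\le C|\beta-\bar\beta|$. The components $K_v$ of the complement of their interiors correspond to the vertices, have diameter at most $C\sqrt\delta$, and satisfy $p_i\in K_{v_i}$.
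\end{thm}

Such a vector $\beta$ lies at distance exactly $\delta$ from some critical vector. With that vector as $\bar\beta$, both sides of \eqref{rate} are comparable to $\sqrt\delta$. The next theorem shows that the list of limits cannot be shortened, whichever way the orders approach $\bar\beta$.

\begin{thm}\label{t2}
Let $T$ be admissible for $\bar\beta$, and let $\beta^l\to\bar\beta$ with $\delta(\beta^l)>0$. For large $l$ there are conic spheres $X_l$ with orders $\beta^l$ such that $d_*(X_l,Y_T)\to0$.
\end{thm}

Here are three examples.
\begin{itemize}
\item In the setting of~\cite{FL} we have $m=(-1,0,\dots,0)$, and (T1) forces every vertex to be a leaf. The only limit is $F_{1+\bar\beta_1}$, with $p_1$ at one pole and the other conic points at the opposite pole.
\item For $\bar\beta=(-\frac23,-\frac23,\frac23)$ the only limit is two copies of $F_{1/3}$ joined at a pole.
\item For $\bar\beta=(-\frac34,\frac54,\frac34,-\frac14)$ the football $F_{3/2}$ is a limit, and so is the chain $F_{1/4},F_{1/2},F_{3/4}$ with vertices $v_1,v_3,v_2,v_4$.
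\end{itemize}

We turn to the conformal factors. The football is $e^{2u_a}|dz|^2$, where
\[
e^{2u_a}=4a^2\frac{|z|^{2a-2}}{(1+|z|^{2a})^2}.
\]

\begin{thm}\label{t3}
In Theorem~\ref{t1}, let $e$ be an edge and let $a=a_e$. There is a stereographic coordinate $z$ on $X$ in which the conic points on the two sides of $A_e$ satisfy $|z|\le C\delta^{1/(2a)}$ and $|1/z|\le C\delta^{1/(2a)}$ respectively, and in which $g=e^{2u}|dz|^2$ with
\[
\|u-u_a\|_{C^k(\Omega)}\le C_{k,\Omega}\,\delta^{1/a}.
\]
This holds for every $k$ and every compact $\Omega\subset\mathbb C\setminus\{0\}$, once $\delta$ is small in terms of $\Omega$.
\end{thm}

In the setting of~\cite{FL} we have $a<1$, so the conformal factors converge to $u_{1+\bar\beta_1}$ at the linear rate $O(|\beta-\bar\beta|)$. In that range we can also remove the dependence of the Gromov-Hausdorff estimate on $n$ and on the angles.

\begin{thm}\label{t4}
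Let $X$ be a conic sphere with any number $n\geq2$ of conic points, all of negative order. Put
\[
\theta=1+\beta_1,\qquad \kappa=\sum_{i\ge2}|\beta_i|,\qquad \sigma=\beta_1-\sum_{i\ge2}\beta_i .
\]
Then, for an absolute constant $C$,
\begin{equation}\label{unif}
d_{GH}(X,F_\theta)\le C\sqrt{\kappa\sigma/\theta}.
\end{equation}
Conversely, for each $\theta\in(0,1)$ and all sufficiently small $\sigma>0$, there is such an $X$, with $n=3$ and $\beta_1=\min\beta_i$, whose distance $d_{GH}$ to every football is at least $C^{-1}\sqrt{\kappa\sigma/\theta}$.
\end{thm}

\begin{rem}
Theorem~\ref{t1} is false if $\bar\beta$ may have integer entries. Slit $F_a$ and $F_b$, where $a+b<1$, along meridian arcs of the same length less than $\pi$ issuing from a pole, and glue them crosswise, as in~\cite{Z}. This gives a continuous family of conic spheres with the critical orders $(a-1,b-1,a+b-1,1)$, and none of them is a tree of footballs. We do not classify the limits at critical vectors with integer entries, apart from the case covered by Theorem~\ref{t4}.
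\end{rem}

Besides~\cite{FL,LT}, the closest earlier results known to us are the following. Qualitative analogues of~\cite{FL} were found for pinched curvature~\cite{FL2} and for the $\sigma_2$ curvature~\cite{FW}. Mazzeo and Zhu~\cite{MZ} describe collisions of conic points for subcritical angles below $2\pi$, and de Borbon and Spotti~\cite{dBS} study the flat bubbles produced by collisions. For $n=3$, the degenerations are related to the description of the space of spherical triangles by Eremenko and Gabrielov~\cite{EG}. For large angles, Mondello and Panov~\cite{MP2} use decompositions into a small core and bubbles, of the kind that appears in Theorem~\ref{t1}, to prove a systole inequality. We have not found the list of limits, its realization, or the rates in the literature.

The proofs in~\cite{FL} use convex polytopes in $S^3$ and level sets of the conformal factor. We work with the monodromy instead. Its lift to the unit quaternions, taken from~\cite{MP1}, shows that all conic points develop close to one axis, and we then straighten the approximate circles of latitude into exact ones. For the converse we deform flat surfaces built from Heine-Stieltjes polynomials and glue the results along equators. Theorem~\ref{t4} is a quantitative version of Alexandrov's method of merging vertices~\cite{A}.

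Sections 2 to 5 prove Theorems~\ref{t1} to~\ref{t4}, in that order.

\section{Proof of Theorem~\ref{t1}}

All constants in this section depend only on the data named in the theorem, and $\varepsilon_0$ is small in terms of them. Put $t_i=\epsilon_i(\beta_i-m_i)$ and $t(J)=\sum_{j\in J}t_j$. Then $\sum t_i=1+\delta$, and $t(J)$ is bounded away from $0$ and $1$ for every nonempty proper subset $J\subset\{1,\dots,n\}$. We have $\delta\le|\beta-\bar\beta|$, and $\delta>0$ by~\cite{D}. Let $\eta=\sqrt\delta$.

Identify the round sphere $\Sph$ with the unit imaginary quaternions, so that $e^{\phi x}$ acts as the rotation by $2\phi$ about $x\in\Sph$. For a unit quaternion $U$, let $\pi\ell(U)$ be its distance to $1$ in $S^3$. The function $\ell$ is subadditive. For $y,y'\in\Sph$, taking real parts gives
\begin{equation}\label{pair}
\cos\pi\ell\big(e^{\pi ty}e^{\pi t'y'}\big)=\cos\pi(t+t')+\tfrac12\sin\pi t\,\sin\pi t'\;|y-y'|^2 ,
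\end{equation}
where $|y-y'|$ is the Euclidean distance.

Take a standard system of generators of the fundamental group of the punctured sphere. It consists of small circles about the conic points, joined to a base point by disjoint arcs, and we number them in the order in which their product is trivial. Let $x_j\in\Sph$ be the endpoint of the development of the $j$-th arc.

We recall the canonical lift of the monodromy from~\cite{MP1}. Choose a vector field on $S^2$ whose only zero is at a regular point. Its direction develops to a map into the unit tangent bundle $SO(3)$ of $\Sph$. The developed direction turns by $2\pi\beta_j$ around $p_j$ and by $4\pi$ around the zero. Lifting to $S^3$, we obtain a lift of the monodromy which sends the $j$-th generator to $e^{\pi\beta_jx_j}$. Since $\sum m_j$ is odd,
\begin{equation}\label{prod}
U_1\cdots U_n=-1,\qquad U_j=e^{\pi t_jy_j},\quad y_j=\epsilon_jx_j .
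\end{equation}

Part (a) below is a quantitative form of an observation of~\cite{MP1} which is used in~\cite{D}.

\begin{lem}\label{mono}
{\rm(a)} If a simple arc joins $p_i$ to $p_j$, $i\neq j$, and avoids the other conic points, then the endpoints $x_i,x_j$ of its development satisfy $|\epsilon_ix_i-\epsilon_jx_j|\le C\eta$.

{\rm(b)} If a simple closed curve avoids the conic points and has some of them on each side, then its monodromy is a rotation whose angle is at distance at least $1/C$ from $2\pi\Z$.
\end{lem}

\begin{proof}
Let $U_J$ be the product over a block $J$ of consecutive generators. Subadditivity and \eqref{prod} give $\ell(U_J)\le t(J)$ and $1\le\ell(U_J)+t(J^c)$. Hence
\[
t(J)-\delta\le\ell(U_J)\le t(J).
\]
The curve in (b) represents a block in a suitable standard system, which proves (b). For (a), choose a system in which two consecutive arcs are the halves of the given arc. Then \eqref{pair} yields
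\[
\sin\pi t_i\,\sin\pi t_j\,|y_i-y_j|^2\le2\pi\delta. \qedhere
\]
\end{proof}

Next we cut $X$ open. For each $j\neq1$ choose a shortest path from $p_1$ to $p_j$, and keep the piece that begins at the last conic point before $p_j$. Two shortest paths from $p_1$ that pass through the same regular point have the same direction there. Hence the pieces have disjoint interiors, and they form an embedded tree $\Gamma$ whose vertices are the conic points. Each edge of $\Gamma$ is a shortest path. Its length is at most $\pi$, since a longer geodesic contains conjugate points.

Cutting along $\Gamma$ gives a closed disc $P$ with $2n-2$ geodesic sides and a single-valued developing map $f:P\to\Sph$. Give a corner $c$ over $p_i$ the sign $\epsilon_i$. By Lemma~\ref{mono}(a), applied to successive sides, there is $N\in\Sph$ such that
\[
\dist(N,\epsilon_if(c))\le C_0\eta\quad\text{for every corner $c$ over any $p_i$.}
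\]
Let $h=\dist(N,f(\cdot))$ on $P$. We record three facts.
\begin{itemize}
\item[(P1)] A side whose ends have equal signs has length at most $2C_0\eta$. It lies in $\{h\le3C_0\eta\}$ or in $\{h\ge\pi-3C_0\eta\}$.
\item[(P2)] Call the other sides \emph{long}. If $s$ is the arclength from the positive end of a long side, then $|h-s|\le C_0\eta$. The function $\cos h$ is a sinusoid in $s$ of amplitude at least $\cos C_0\eta$. So it vanishes exactly once, and $dh/ds\neq0$ wherever $C_0\eta<h<\pi-C_0\eta$.
\item[(P3)] The rotation that matches the images of two paired sides matches their corners, so it moves $N$ by at most $2C_0\eta$. In particular, the values of $h$ at paired points differ by at most $2C_0\eta$.
\end{itemize}

\begin{lem}\label{zones}
There are $\eta\le r\le r'\le C\eta$ and disjoint isometric copies $A_e\subset X$ of zones $F_{a_e}(r)$, with $a_e\ge1/C$, whose interiors contain the image of $\{r'<h<\pi-r'\}$. The latitude function of each zone differs from $h$ by at most $r'-r$.
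\end{lem}

\begin{proof}
Let $\rho=M\eta$, where $M>3C_0$ is fixed below, and let $Z=\{\rho\le h\le\pi-\rho\}\subset P$. By (P1) and (P2), $h$ is a submersion on $Z$ and on $Z\cap\partial P$. Hence each component of $Z$ is either an annulus in the interior of $P$ or a rectangle with two opposite edges on long sides. Each long side meets exactly one rectangle.

An annular component is a zone $F_a(\rho)$ with latitude $h$. Here $a$ is a positive integer because $f$ is single-valued. We keep its subzone $F_a(r)$, with $r$ chosen below.

The pairing of sides arranges the rectangles in cycles. Given a cycle, let $\mathcal A$ be the set of points of $X$ all of whose preimages lie in its rectangles and satisfy $\rho<h<\pi-\rho$. By (P2), $\mathcal A$ is an open annulus, and different cycles give disjoint annuli. The core curve of $\mathcal A$ crosses some edge of $\Gamma$ exactly once, so Lemma~\ref{mono}(b) applies to its monodromy $R$.

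Continue $f$ from one rectangle around the cycle. At each stage, the continuation differs from $f$ by a product of at most $n-1$ of the rotations in (P3). In particular $R$ moves $N$ by at most $2nC_0\eta$. Since the angle of $R$ is bounded away from $2\pi\Z$, it has a fixed point $N'$ within $C\eta$ of $N$. The distance from $N'$ to the continuation of $f$ is a single-valued function $h'$ on $\mathcal A$, and
\[
|h'-h|\le C_1\eta
\]
with $C_1$ independent of $M$. Now set
\[
M=3C_0+C_1+1,\qquad r=\rho+(C_1+2C_0+1)\eta,\qquad r'=r+C_1\eta .
\]

Then $0<h'<\pi$, so $h'$ has no critical point. By (P3), the set $A=\{r\le h'\le\pi-r\}$ is compact in $\mathcal A$. The level $\{h'=\pi/2\}$ is nonempty by (P2). It is also connected: an inessential component, or two essential ones, would enclose a local extremum of $h'$. The gradient flow of $h'$ therefore identifies $A$ isometrically with a zone $F_a(r)$. The rotation $R$ has angle $2\pi a$, so $a\ge1/C$.

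Finally, let a point of $P$ have $r'<h<\pi-r'$. Then its image lies in an annular component of $Z$ or, by (P3), in one of the annuli $\mathcal A$. In both cases it is interior to the corresponding zone.
\end{proof}

Since the area of $X$ is bounded, so are the number of zones and the numbers $a_e$. Let $K_v$ be the components of the complement of the interiors of the zones. Over $K_v$, either $h\le r'$ throughout or $h\ge\pi-r'$ throughout. We set $\epsilon_v=1$ or $\epsilon_v=-1$ accordingly. Each zone joins two components of opposite signs, and $p_i$ lies in a component $K_{v_i}$ of sign $\epsilon_i$. As $X$ is a sphere, the resulting graph $T$ is a tree and each $K_v$ is planar.

\begin{lem}\label{cores}
Each $K_v$ has diameter at most $C\eta$ and area at most $C\delta$. If $K_v$ contains no conic point, it is a round cap of radius $r$.
\end{lem}

\begin{proof}
Suppose that $\epsilon_v=1$; the other case is symmetric. Let $x\in K_v$, let $\tilde x\in P$ be a preimage, and let $B\subset\Sph$ be the closed ball of radius $r'$ about $N$. Starting at $\tilde x$, lift the segments in $B$ that issue from $f(\tilde x)$.

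If no lift meets $\partial P$, then $B$ lifts to an embedded cap in the interior of $P$. Its rim lies in an annular component of $Z$ with $a=1$, and $K_v$ is the concentric cap of radius $r$.

Otherwise $x$ is within $2r'$ of a point of $\partial P$ with $h\le r'$. By (P1) and (P2), $x$ is then within $C\eta$ of a conic point. That conic point lies in $K_v$, because different components are at least $\pi-2r$ apart.

So unless $K_v$ is a round cap, it is a connected subset of the $C\eta$-neighbourhood of its conic points. This bounds its diameter. Each of its points is joined to a nearest conic point by a geodesic of length at most $C\eta$ with no other conic point on it. This bounds the area by $\pi(C\eta)^2\sum(1+\beta_i)$.
\end{proof}

We will use an elementary fact, proved by removing leaves one at a time. On a tree whose adjacent vertices have opposite signs,
\begin{equation}\label{lin}
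\sum_{e\ni v}x_e=c_v\ \text{ (all $v$)}\quad\text{is solvable if and only if}\quad\sum_v\epsilon_vc_v=0,
\end{equation}
and the solution is then unique and satisfies $|x_e|\le\sum_v|c_v|$.

\begin{proof}[Proof of Theorem~\ref{t1}]
\emph{Admissibility.} The Gauss-Bonnet formula for $K_v$ reads
\[
\frac{\operatorname{area}K_v}{2\pi}+\sum_{e\ni v}a_e\cos r=2-\deg v+\sum_{i\in I_v}\beta_i .
\]
By Lemma~\ref{cores},
\begin{equation}\label{gb}
\sum_{e\ni v}(1+a_e)=2+\sum_{i\in I_v}\beta_i+O(\delta).
\end{equation}
Let $c_v=2+\sum_{I_v}\bar\beta_i$. The number $\sum\epsilon_vc_v=2\sum\epsilon_v+\sum\epsilon_im_i+1$ is an integer. By \eqref{gb} it is $O(|\beta-\bar\beta|)$, so it vanishes. By \eqref{lin} there are weights $\bar a_e=a_e+O(|\beta-\bar\beta|)$ satisfying (T1). They are positive since $a_e\geq1/C$.

To check (T2), let $I_v=\{i\}$, let $e$ join $v$ to its only marked neighbour, and let $v$ have $q$ unmarked neighbours. Cut $X$ along the equator of $A_e$, keep the side containing $p_i$, and close it with half of $F_{a_e}$. The result has two conic points, of orders $\beta_i\notin\Z$ and $a_e-1$. Troyanov's theorem gives $a_e=1+\beta_i$. The edges to the unmarked neighbours have weight $1$, so \eqref{gb} gives $q=0$.

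\emph{Upper bound.} Match $A_e$ with $F_{\bar a_e}(r)\subset Y_T$ by rescaling $\varphi$. Match all points of $K_v$ with all points of the ball of radius $r$ about $v$. Take a shortest path in either space. For each of these small sets in turn, delete the part of the path between its first and last visits to the set. What remains is a bounded number of arcs in zones, separated by jumps of size $O(\eta)$. Transferring the arcs to the other space multiplies their lengths by $1+O(|\beta-\bar\beta|)$. Hence the correspondence has distortion $O(\eta+|\beta-\bar\beta|)$.

\emph{Lower bound.} Let $\lambda=d_*(X,Y_T)$. An edge of $\Gamma$ from $p_i$ to $p_j$ has length within $2\lambda$ of $\dist(v_i,v_j)$. The latter is an even multiple of $\pi$ if $\epsilon_i=\epsilon_j$, and an odd multiple otherwise. So the points $\epsilon_if(c)$, over all corners $c$, lie within $C\lambda$ of one point $y\in\Sph$.

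Choose a standard system whose arcs run inside $P$. Then $y_j=y+\xi_j+O(\lambda^2)$, where $\xi_j\perp y$ and $\xi_j=O(\lambda)$. Expand the product \eqref{prod}. The terms linear in the $\xi_j$ are orthogonal to both $1$ and $y$. Projecting to the span of $1$ and $y$, we get
\[
e^{\pi(1+\delta)y}=-1+O(\lambda^2).
\]
Thus $\delta\le C\lambda^2$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

We build one conic sphere for each marked vertex and then glue. Throughout the two lemmas, $\nu\ge3$ and $q\ge0$ are integers, $\epsilon=\pm1$, and $b_1,\dots,b_\nu$ are real numbers with
\begin{equation}\label{star}
\sum b_j=2q-2,\qquad b_j\equiv\epsilon\tau_j \pmod 1,\qquad \tau_j>0,\quad \sum\tau_j=1 .
\end{equation}
In particular no $b_j$ is an integer. Fix distinct $z_1,\dots,z_{\nu-1}\in\mathbb C$ and let $z_\nu=\infty$. The first lemma is a form of Heine's classical count, see~\cite[\S6.8]{Sz}.

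\begin{lem}\label{heine}
There is a polynomial $Q$ of degree $q$, with simple roots different from the $z_j$, such that
\[
\omega=Q(z)^{-2}\prod_{j<\nu}(z-z_j)^{b_j}\,dz
\]
has zero residue at every root of $Q$.
\end{lem}

\begin{proof}
Let $A=\prod_{j<\nu}(z-z_j)$, $B=A\sum_{j<\nu}b_j/(z-z_j)$ and $b_*=\sum_{j<\nu}b_j\notin\Z$. The operator
\[
LQ=AQ''-BQ'-q(q-1-b_*)z^{\nu-3}Q
\]
maps polynomials of degree at most $q$ to polynomials of degree at most $q+\nu-4$. Consider the equation $cLQ=WQ$, where $c\in\mathbb C$ and $\deg W\le\nu-4$ (so $W=0$ if $\nu=3$). It consists of $q+\nu-3$ bilinear equations in $([Q],[c:W])\in\mathbb{CP}^q\times\mathbb{CP}^{\nu-3}$. These are hyperplane sections in the Segre embedding, and their number equals the dimension, so they have a common solution. We have $c\neq0$, since otherwise $WQ=0$ with $W,Q\neq0$.

If $d=\deg Q$, the leading terms give $d(d-1-b_*)=q(q-1-b_*)$. Since $b_*\notin\Z$, this forces $d=q$. The exponents of the differential equation at $z_j$ are $0$ and $1+b_j\notin\Z$, so $Q(z_j)\neq0$. The roots of $Q$ are thus regular points of the equation, and hence they are simple. At each root $Q''/Q'=B/A$, which says that the residue vanishes.
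\end{proof}

\begin{lem}\label{vertex}
Let $b^l\to b$ with $\Delta_l:=\epsilon\sum_j(b^l_j-b_j)>0$. For large $l$ there is a conic sphere $Z_l$ with $\nu$ conic points, of angles $2\pi|1+b^l_j|$, which contains the following disjoint discs:
\begin{itemize}
\item for each $j$ with $b_j<-1$, a copy of the ball of radius $\pi-o(1)$ about a pole of $F_{-1-b^l_j}$, centred at the $j$-th conic point;
\item $q$ round balls of radius $\pi-o(1)$.
\end{itemize}
The rest of $Z_l$ is connected and has intrinsic diameter $o(1)$.
\end{lem}

\begin{proof}
\emph{The flat model.} By Lemma~\ref{heine}, $f_0=\int\omega$ is a multivalued, locally univalent meromorphic function on $\mathbb{CP}^1\setminus\{z_1,\dots,z_\nu\}$ with $q$ simple poles. By \eqref{star}, $\omega$ has exponent $b_\nu$ at $\infty$. Fix a standard system of generators and number the points accordingly. Since $b_j\notin\Z$, there is a coordinate $w$ centred at $z_j$ in which $f_0=\xi_j+w^{1+b_j}$. The $j$-th monodromy is the Euclidean rotation by $2\pi b_j$ about $\xi_j$.

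The centres $\xi_1,\dots,\xi_{\nu-1}$ are not all equal. Otherwise the whole monodromy group would fix one point $\xi$. Then $df_0/(f_0-\xi)$ would be a meromorphic $1$-form on $\mathbb{CP}^1$ with no zero and at least three poles, which is impossible.

\emph{Deforming the monodromy.} For $\lambda>0$, the maps $\mu_\xi(\zeta)=(\zeta+\xi)/(1-\lambda^2\bar\xi\zeta)$ are isometries of the round metric
\[
g_\lambda=\frac{4\lambda^2|d\zeta|^2}{(1+\lambda^2|\zeta|^2)^2}.
\]
At $\lambda=0$ they become translations. For $\lambda\geq0$ small and $(b'_j)_{j<\nu}$ near $(b_j)_{j<\nu}$, put
\[
R_j=\mu_{\xi_j}\circ e^{2\pi ib_j'}\circ\mu_{\xi_j}^{-1}\quad(j<\nu),\qquad R_\nu=(R_1\cdots R_{\nu-1})^{-1}.
\]
Then $R_\nu=\mu_{\xi'}\circ e^{2\pi ic}\circ\mu_{\xi'}^{-1}$, where $\xi'\in\mathbb C$ and $c\in\mathbb R$ depend continuously on $(\lambda,b')$ and equal $\xi_\nu$ and $b_\nu$ at $(0,b)$. Let
\[
G(\lambda,b')=\epsilon\Big(\sum_{j<\nu}(b_j'-b_j)+c-b_\nu\Big).
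\]
Angles of Euclidean rotations add, so $G(0,b')=0$.

We claim that $G(\lambda,b)>0$ for small $\lambda>0$. Identify $g_\lambda$ with $\Sph$ by stereographic projection of $\lambda\zeta$, and let $y_j$ be $\epsilon$ times the image of the centre of $R_j$. The rotations lift to $U_j=e^{\pi\tau_jy_j}$ for $j<\nu$ and to $U_\nu=e^{\pi(\tau_\nu+G)y_\nu}$. The product of these lifts is $\pm1$. Letting $\lambda\to0$, so that all $y_j$ merge, we see that it is $-1$. Two consecutive points among $y_1,\dots,y_{\nu-1}$ differ, so \eqref{pair} gives $\ell(U_1\cdots U_{\nu-1})<1-\tau_\nu$. Hence $1<1+G$, as claimed.

For each small $\lambda_0>0$ we now have $G(\lambda_0,b^l)>\Delta_l$ when $l$ is large. By the intermediate value theorem there are $\lambda_l>0$, with $\lambda_l\to0$, such that $G(\lambda_l,b^l)=\Delta_l$. This means that $c=b^l_\nu$. We have obtained representations into the isometry groups of $g_{\lambda_l}$ which have the required angles and converge in $PSL_2(\mathbb C)$ to the monodromy of $f_0$.

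\emph{Deforming the metric.} We use the Ehresmann-Thurston principle~\cite{CEG}, in the following form. Remove small fixed discs $\{|w|<\varepsilon\}$ about the points $z_j$. Over the remaining compact surface, the flat $\mathbb{CP}^1$-bundles of our representations can be identified so that their flat connections converge smoothly. The map $f_0$ is a section of the limit bundle transverse to the horizontal foliation, and transversality is an open condition. So there are equivariant local diffeomorphisms $f_l$ converging smoothly to $f_0$ on a fundamental domain.

Near the $j$-th boundary circle, the maps $\mu_{\xi_j}(w^{1+b^l_j})$, with $\xi'$ in place of $\xi_\nu$, are also equivariant and converge to $f_0$. Using a cutoff, we may assume that $f_l$ is given there by this formula. Extend $f_l$ over the punctured discs by the same formula, and let $Z_l$ carry the metric $f_l^*g_{\lambda_l}$.

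The $j$-th disc is then a ball about a pole of $F_{|1+b^l_j|}$. Its radius is $O(\lambda_l)$ if $b_j>-1$, and $\pi-O(\lambda_l)$ if $b_j<-1$. A neighbourhood of each pole of $f_0$ contains a disc which $f_l$ maps diffeomorphically onto $\{|\zeta|\ge\Lambda\}$, for a fixed large $\Lambda$. This disc is a round ball of radius $\pi-O(\lambda_l)$. Outside all these discs, $f_l$ is bounded in $C^1$ on a fundamental domain, so lengths there are $O(\lambda_l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
The marked vertices span a subtree $T'$. At a marked vertex $v$, list the \emph{exponents} $\bar\beta_i$ for $i\in I_v$, and $-1-\bar a_e$ for the edges $e\ni v$ of $T'$. Let $\nu_v$ be their number, and let $q_v$ be the number of unmarked neighbours of $v$. By (T1) the exponents add up to $2q_v-2$.

For an edge $e\ni v$ of $T'$, let $J_e\neq\emptyset$ be the set of indices assigned to vertices beyond $e$. Multiply (T1) at each vertex beyond $e$ by the sign of that vertex, and sum. This gives
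\[
-1-\bar a_e\equiv\epsilon_v\sum_{i\in J_e}\bar t_i\pmod1 .
\]
Also $\bar\beta_i\equiv\epsilon_v\bar t_i$ for $i\in I_v$. The sets $I_v$ and $J_e$ partition $\{1,\dots,n\}$, so the exponents satisfy \eqref{star} with $\epsilon=\epsilon_v$.

We have $\nu_v\ge2$. If $\nu_v=2$, then by (T2) $v$ is a leaf with $I_v=\{i\}$ and $\bar a_e=1+\bar\beta_i$. Since $n\geq3$, some vertex has $\nu_v\geq3$. Divide $\delta(\beta^l)$ into equal parts $\Delta^l_v$ among the vertices with $\nu_v\geq3$, and put $\Delta^l_v=0$ when $\nu_v=2$. As $\sum\epsilon_i(\beta^l_i-\bar\beta_i)=\delta(\beta^l)$ for large $l$, the fact \eqref{lin} provides weights $a^l_e\to\bar a_e$ on $T'$ with
\[
\epsilon_v\Big(\sum_{i\in I_v}(\beta^l_i-\bar\beta_i)-\sum_{e\ni v,\ e\subset T'}(a^l_e-\bar a_e)\Big)=\Delta^l_v .
\]

If $\nu_v\ge3$, apply Lemma~\ref{vertex} with the exponents $\beta^l_i$ and $-1-a^l_e$. If $\nu_v=2$, then $a^l_e=1+\beta^l_i$, and we take the football $F_{a_e^l}$. For each edge $e$ of $T'$, the spheres at its two ends each contain a half of $F_{a^l_e}$ centred at the conic point belonging to $e$. Remove these halves and glue along the equators.

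The result is a conic sphere $X_l$ with orders $\beta^l$. It consists of zones $F_{a^l_e}(r_l)$, with $r_l\to0$ and $a_e^l=1$ for edges outside $T'$, and of pieces of diameter $o(1)$, arranged according to $T$. The argument for the upper bound in Theorem~\ref{t1} gives $d_*(X_l,Y_T)\to0$.
\end{proof}

\section{Proof of Theorem~\ref{t3}}

The zone $A_e$ is the annulus $\{R^{-1}\le|w|\le R\}$ with the metric $e^{2u_a(w)}|dw|^2$. Here $R^{-1}=\tan(r/2)^{1/a}$ is comparable to $\delta^{1/(2a)}$. Start with a stereographic coordinate $z_0$ in which $0$ lies on the inner side of $A_e$ and $\infty$ on the outer side. On the annulus, $z_0=\psi(w)$ is univalent, omits $0$ and $\infty$, and has winding number one.

Koebe's one-quarter theorem, applied to the disc of radius $|w|/2$ about $w$, gives
\[
|w\psi'(w)/\psi(w)|\le8\qquad\text{for } 2/R\le|w|\le R/2 .
\]
After rescaling $z_0$, Cauchy's estimates yield
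\begin{equation}\label{laurent}
\log\frac{\psi(w)}w=\sum_{k\neq0}c_kw^k,\qquad |c_k|\le8(2/R)^{|k|}.
\end{equation}

Let $\mu(w)=(w+c_{-1})/(1-c_1w)$. On compact subsets of $\mathbb C\setminus\{0\}$, both $\log(\mu/w)$ and $\log(\psi/w)$ equal $c_1w+c_{-1}w^{-1}+O(R^{-2})$. So the stereographic coordinate $z=\mu^{-1}(z_0)$ satisfies $z=w+O(R^{-2})$ there, together with all derivatives. Therefore
\[
u(z)=u_a(w)+\log|dw/dz|=u_a(z)+O(R^{-2})\qquad\text{in } C^k(\Omega).
\]

By \eqref{laurent}, $|\psi/w|$ is bounded above and below on the circles $|w|=4/R$ and $|w|=R/4$. Hence the two sides of $A_e$ lie in $\{|z_0|\le C/R\}$ and $\{|1/z_0|\le C/R\}$. Since $c_{\pm1}=O(1/R)$, the same holds for $z$. \qed

\section{Proof of Theorem~\ref{t4}}

In this section all constants are absolute. Since the angles are below $2\pi$, $X$ is an Alexandrov space of curvature at least $1$, and we use the standard comparison theorems for such spaces~\cite{BBI}. We have
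\[
\operatorname{area}X=2\pi(2\theta-\sigma),\qquad \kappa=1-\theta+\sigma,\qquad \sigma\ge\delta\ge0 .
\]
If $\sigma>\theta$, then $\kappa>1$ and \eqref{unif} is trivial. So assume that $\sigma\le\theta$, and hence $\kappa\le1$.

We first recall Alexandrov's merging. Let $p,p'$ be conic points other than $p_1$, of orders $-t$ and $-t'$ with $t\le t'$. Their distance $L$ is less than $\pi$, for otherwise $X$ would be a football with poles $p,p'$. Let $\Delta$ be the convex spherical triangle with base $L$ and base angles $\pi t$ and $\pi t'$, and let $\pi s$ be its area. Slit $X$ along a shortest path from $p$ to $p'$. Insert two copies of $\Delta$, glued to each other along the two sides other than the base.

In the new conic sphere $X'$ the points $p,p'$ are regular, and the apex is a conic point of order $-(t+t'-s)\in(-1,0)$. Thus $\theta$ is unchanged, while $\kappa$ and $\sigma$ both decrease by $s$.

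\begin{lem}\label{merge}
We have $d_{GH}(X,X')\le C\sqrt{s/\theta}$. If $t'\le1/4$, then also $d_{GH}(X,X')\le C\sqrt{st}$.
\end{lem}

\begin{proof}
Let $W$ be the greatest distance from a point of $\Delta$ to the base. Send $x\in\Delta$ to the point of the base at distance $\min\{\dist(p,x),L\}$ from $p$. This retraction is $1$-Lipschitz and moves points by at most $2W$. It induces a $1$-Lipschitz surjection $X'\to X$.

The perpendicular at any point of the base reaches another side of $\Delta$ within length $2W$. Hence the fibres of $X'\to X$ have diameter at most $8W$. The slit is a shortest path, so any two points of $X$ are joined by a shortest path that meets the slit in a connected set. Such a path lifts to $X'$ with at most two jumps inside fibres. Therefore $d_{GH}(X,X')\le CW$, and it remains to estimate $W$.

The inserted disc has area $2\pi s$ and contains an open ball of radius $W$ in $X'$. The area of $X'$ is at least $2\pi\theta$. The Bishop-Gromov inequality gives $s\ge\theta\sin^2(W/2)$, so $W\le\pi\sqrt{s/\theta}$.

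Now let $t'\le1/4$. In Fermi coordinates $(x,y)$ along the base, $\Delta$ is given by $0\le x\le L$ and $0\le\tan y\le\phi(x)$, where
\[
\phi(x)=\min\{\tan\pi t\,\sin x,\ \tan\pi t'\,\sin(L-x)\}.
\]
The function $\phi$ is concave and at most $1$, and $\tan W=\max\phi\le4tL$. Hence
\[
\pi s=\int_0^L\frac{\phi\,dx}{\sqrt{1+\phi^2}}\ge\frac{L\tan W}{2\sqrt2}\ge\frac{W^2}{8\sqrt2\,t},
\]
which gives $W\le6\sqrt{st}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
We merge until only one conic point other than $p_1$ is left. By Troyanov's theorem the final sphere is $F_\theta$. The numbers $s$ arising in the successive steps add up to $\sigma$. The order of the steps matters.

Call a conic point other than $p_1$ \emph{light} if its order is at least $-1/4$. As long as there are two light points, merge two of them, always including the light point created by an earlier step if there is one. Then there is never more than one such created light point. So each step uses up an original point $p_i$, and in that step $t\le|\beta_i|$. By Lemma~\ref{merge} and the Cauchy-Schwarz inequality, the total cost of these steps is at most
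\[
C\sum_k\sqrt{s_k|\beta_{i_k}|}\le C\sqrt{\sigma\kappa}.
\]

At this stage at most one light point is left. If a further step is needed, some point other than $p_1$ is not light, and so $\kappa>1/4$. Since $\kappa\le1$, at most three steps remain. Each costs at most $C\sqrt{\sigma/\theta}\le2C\sqrt{\kappa\sigma/\theta}$. This proves \eqref{unif}.

For the converse, take a lune of angle $\pi\theta$ and remove from one tip an isosceles triangle of area $\pi\sigma$. Its legs have length $b$, where
\[
b^2\sim2\pi\sigma/\sin\pi\theta\qquad\text{as }\sigma\to0 .
\]
Let $X$ be the double of the remaining triangle. Its orders are $(\theta-1,-\kappa/2,-\kappa/2)$, and $\dist(p_1,p_2)=\pi-b$.

Let $x,y\in X$ realize the diameter $\pi-\rho$. We may assume that $\rho<\pi/2$, since otherwise the bound below is immediate. Any two directions at $p_i$ make an angle of at most $\pi(1+\beta_i)$. Consider the comparison hinge $\tilde x\tilde p_i\tilde y$ in $\Sph$. By Toponogov's theorem, $-\tilde x$ is within $\rho$ of $\tilde y$. These two points lie on meridians from $\tilde p_i$ that make an angle of at least $\pi|\beta_i|$. Hence
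\[
\sin\rho\ge\sin\dist(x,p_i)\,\sin\big(\pi\min\{|\beta_i|,\tfrac12\}\big).
\]

Since $|\beta_i|\ge(1-\theta)/2$, the number $\dist(x,p_i)$ is within $C\rho/(1-\theta)$ of $0$ or $\pi$. Triangles in $X$ have perimeter at most $2\pi$, so each $p_i$ is within $C\rho/(1-\theta)$ of $x$ or $y$. Applying this to $p_1$ and $p_2$ gives $b\le C\rho/(1-\theta)$. As $\sin\pi\theta\le4\theta(1-\theta)$, and $\kappa\le2(1-\theta)$ for small $\sigma$, we obtain
\[
\rho\ge C^{-1}\sqrt{\kappa\sigma/\theta}.
\]
Every football has diameter $\pi$, so its Gromov-Hausdorff distance to $X$ is at least $\rho/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. D. Alexandrov, \emph{Convex Polyhedra}, Springer, 2005.

\bibitem{dBS} M. de Borbon and C. Spotti, \emph{Some models for bubbling of (log) K\"ahler-Einstein metrics}, arXiv:2309.03705.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A Course in Metric Geometry}, Amer. Math. Soc., 2001.

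\bibitem{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, London Math. Soc. Lecture Note Ser. 111, 1987, 3--92.

\bibitem{D} S. Dey, \emph{Spherical metrics with conical singularities on 2-spheres}, arXiv:1704.04823.

\bibitem{EG} A. Eremenko and A. Gabrielov, \emph{The space of Schwarz-Klein triangles}, arXiv:2006.16874.

\bibitem{FL} H. Fang and M. Lai, \emph{On convergence to a football}, arXiv:1501.06881.

\bibitem{FL2} H. Fang and M. Lai, \emph{On curvature pinching of conic 2-spheres}, Calc. Var. Partial Differential Equations 55 (2016).

\bibitem{FW} H. Fang and W. Wei, \emph{$\sigma_2$ Yamabe problem on conic spheres II: boundary compactness of the moduli}, Pacific J. Math. 311 (2021).

\bibitem{LT} F. Luo and G. Tian, \emph{Liouville equation and spherical convex polytopes}, Proc. Amer. Math. Soc. 116 (1992), 1119--1129.

\bibitem{MZ} R. Mazzeo and X. Zhu, \emph{Conical metrics on Riemann surfaces, I: the compactified configuration space and regularity}, arXiv:1710.09781.

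\bibitem{MP1} G. Mondello and D. Panov, \emph{Spherical metrics with conical singularities on a 2-sphere: angle constraints}, arXiv:1505.01994.

\bibitem{MP2} G. Mondello and D. Panov, \emph{Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components}, arXiv:1807.04373.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\bibitem{Tr1} M. Troyanov, \emph{Metrics of constant curvature on a sphere with two conical singularities}, Lecture Notes in Math. 1410, Springer, 1989, 296--306.

\bibitem{Tr2} M. Troyanov, \emph{Prescribing curvature on compact surfaces with conical singularities}, Trans. Amer. Math. Soc. 324 (1991), 793--821.

\bibitem{Z} X. Zhu, \emph{Rigidity of a family of spherical conical metrics}, arXiv:1902.02024.

\end{thebibliography}

\end{document}
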